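\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\df}{def}

\title{Optimal bounds for ergodic $s$-nice recurrence\\ and for partition regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhangi and Rodr\'iguez Mart\'in proved that nice recurrence for ergodic systems implies nice recurrence for all systems.
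We find the optimal extension of their theorem to every exponent $s\ge2$.
If a subset $R$ of a countable group is $s$-nicely recurrent for ergodic systems, then in an arbitrary system every set of measure $\alpha$ has returns along $R$ with upper limit at least $\max\{0,\,2\alpha-1,\,\alpha^2-(1-2/s)\alpha(1-\alpha)\}$.
Over all countable groups, this is best possible for every $s$ and $\alpha$.
For each $s>2$ we construct a set of positive integers that is $s$-nicely recurrent for ergodic systems but is not even a set of strong recurrence.
It is also a van der Corput set, which answers the question of whether van der Corput sets must be strongly recurrent.
Finally, we determine the loss in the partition regularity of nice recurrence.
A union of $k$ sets of defect at least $\varepsilon\le1/2$ has defect at least $\exp(-Ck\log k\,\log^2(1/\varepsilon))$, and only the constant $C$ can be improved.
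\end{abstract}

\section{Introduction}

Khintchine's theorem says that a set $A$ in a measure-preserving system (m.p.s.) often returns to itself with an overlap of at least $\mu(A)^2-\varepsilon$.
Bergelson \cite{Ber} and Forrest \cite{For} introduced a scale that measures how much of this survives when the return times are restricted.
Let $G$ be a countably infinite group with identity $e$, and let $s\ge 2$.
An infinite set $R\subseteq G\setminus\{e\}$ is a \textbf{set of (ergodic) $s$-nice recurrence} if
\[
\limsup_{r\in R}\mu(A\cap T_r^{-1}A)\ge\mu(A)^s
\]
for every (ergodic) m.p.s.\ $(X,\mu,(T_g)_{g\in G})$ and every measurable $A$.
Upper limits are taken as $r$ leaves the finite subsets of $R$.
The case $s=2$ is called \textbf{nice recurrence}.
If the upper limit is positive in every system whenever $\mu(A)>0$, then $R$ is a \textbf{set of strong recurrence}.
A set $R\subseteq\N$ is a \textbf{van der Corput (vdC) set} if no probability measure on $\T=\R/\Z$ whose Fourier coefficients vanish on $R$ has an atom at $0$; see \cite{BL} for equivalent definitions.

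Moreira asked whether nice recurrence can be tested on ergodic systems, and Fish and Skinner \cite[Question 3]{FS} expected that it cannot.
Farhangi and Rodr\'iguez Mart\'in \cite[Theorem 2.2]{FR} proved that it can, and that nice recurrence implies its analogue for unitary representations.
Farhangi \cite{Fa} then showed that the classes of $s$-nice sets in $\N$ are all distinct.
He also showed that an $s$-nice set allows an atom of mass at most $(s-2)/(2s-2)$ in the vdC condition, and that this mass is attained.
His results concern recurrence in all systems, and do not compare it with recurrence in ergodic ones.

We make this comparison for every $s$.
Theorem \ref{thm:main} shows that if $R$ is a set of \emph{ergodic} $s$-nice recurrence, then every set $A$ of measure $\alpha$ in \emph{any} system satisfies
\begin{equation}\label{eq:main}
\limsup_{r\in R}\mu(A\cap T_r^{-1}A)\ \ge\ h_s(\alpha):=\max\Big\{0,\ 2\alpha-1,\ \alpha^2-\Big(1-\frac2s\Big)\alpha(1-\alpha)\Big\}.
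\end{equation}
There is a corresponding inequality for unitary representations, and the hypothesis is needed only asymptotically, along one sequence of measures tending to $0$.
The case $s=2$ contains the implications of \cite{FR} just mentioned.
The proof is short.
It combines the Gaussian tail estimate of \cite[Proposition 4.1]{Fa} with the splitting into compact and weakly mixing parts used by Farhangi and Tucker-Drob \cite[Theorem 2.8]{FTD}.

For $s>2$ the function $h_s$ vanishes near $0$, so one might expect \eqref{eq:main} to be far from the truth.
Our main result is that it is exact.
By Theorem \ref{thm:optimal}, the value $h_s(\alpha)$ cannot be increased for any $s$ or $\alpha$.
By Corollary \ref{cor:Z}, subsets of $\N$ already show this for many pairs $(s,\alpha)$, including $\alpha=1/2$ with any $s$.
The same corollary gives, for every $s>2$, a set of ergodic $s$-nice recurrence in $\N$ that is not a set of strong recurrence.
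Thus $s$-nice recurrence can be tested on ergodic systems if and only if $s=2$, and strong recurrence cannot be tested on them.

The reason is that ergodicity forces small influences, in the sense of the analysis of Boolean functions.
The invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO} then gives ergodic systems the recurrence of a Gaussian system, while a non-ergodic system can depend on a single randomly chosen coordinate.
This is reminiscent of the theorem of Foia\c s and Str\u atil\u a \cite{FoS} on ergodic processes with Kronecker spectrum, although we do not use that theorem.

Forrest \cite{For} separated recurrence from strong recurrence.
Mountakis \cite{Mo} found a set of strong recurrence that is not vdC, and recorded as open the question of whether every vdC set is a set of strong recurrence.
Our subsets of $\N$ are vdC, so the answer is no.
By \cite[Proposition 3.5]{BL}, they are also vdC sets that are not enhanced vdC sets.

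Chapman \cite{Ch} and, independently, Farhangi and Rodr\'iguez Mart\'in \cite[Section 3]{FR} proved that nice recurrence is partition regular.
To quantify this, define the \textbf{defect} of $R\subseteq G\setminus\{e\}$ by
\[
\df(R)=\max\{b\in[0,1]:\ \varphi\le-b\text{ on }R\text{ for some positive-definite }\varphi\colon G\to\R\text{ with }\varphi(e)=1\}.
\]
The maximum exists by compactness.
By \cite[Theorem 2.2]{FR}, the defect vanishes exactly for sets of nice recurrence.
For a union of two sets of defect $\varepsilon$, the polynomials used in \cite{Ch,FR} give a lower bound that is exponentially small in $1/\varepsilon$.
Theorem \ref{thm:partition} shows that the infimum of the defects of unions of $k$ sets of defect at least $\varepsilon$ is
\[
\exp\big(-\Theta(k\log k\,\log^2(1/\varepsilon))\big),
\]
uniformly for $k\ge2$ and $0<\varepsilon\le1/2$.
The exponent $2$ is again exceptional: by Theorem \ref{thm:notPR}, $s$-nice recurrence is not partition regular for any $s>2$.

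\medskip
\noindent\textbf{Organization:}
Section \ref{sec:bound} proves \eqref{eq:main}.
Section \ref{sec:optimal} proves its optimality using locally finite groups, where the role of ergodicity is easiest to see.
Section \ref{sec:integers} contains the examples in $\N$, and Section \ref{sec:partition} treats partition regularity.

\section{From ergodic systems to arbitrary systems}\label{sec:bound}

From now on $R$ is a nonempty subset of $G\setminus\{e\}$, and for $s\ge2$ we write
\[
\beta=1-2/s\in[0,1).
\]
We use two standard facts (see \cite[Chapter 3]{Gl} and \cite[Section 2]{FTD}).
The product of an ergodic system and a weakly mixing system is ergodic.
The Gaussian system with covariance $g\mapsto\langle\pi(g)\xi,\xi\rangle$ is weakly mixing if the orthogonal representation $\pi$ has no nonzero finite-dimensional subrepresentation.

\begin{proposition}\label{prop:witness}
Let $\varphi\colon G\to\R$ be positive definite with $\varphi(e)=1$, let $0<b<1$, and suppose that $F=\{r\in R:\varphi(r)>-b\}$ is finite.
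Then there is an ergodic m.p.s.\ $(Y,\nu,(S_g))$ containing, for every small $\alpha>0$, a set $B$ of measure $\alpha$ with
\[
\sup_{r\in R}\nu(B\cap S_r^{-1}B)\le\alpha^{2/(1-b)-o(1)}\qquad(\alpha\to0).
\]
\end{proposition}

\begin{proof}
Write $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ with $\pi$ an orthogonal representation on a separable real Hilbert space.
Let $\mathcal H_c$ be the closed span of the finite-dimensional invariant subspaces.
Split $\xi=\xi_c+\xi_w$ along $\mathcal H_c\oplus\mathcal H_c^\perp$, and split $\varphi=\varphi_c+\varphi_w$ accordingly.
We take $Y$ to be the product of three systems.

The first is the compact group $K=\overline{\pi(G)|_{\mathcal H_c}}$, on which $G$ acts ergodically by left translation.
The set $U=\{u\in K:\|u\xi_c-\xi_c\|\le\|\xi_c\|/2\}$ is a neighborhood of the identity, so it has positive Haar measure.
If both $u$ and $\pi(r)u$ lie in $U$, then $\|\pi(r)\xi_c-\xi_c\|\le\|\xi_c\|$, and hence $\varphi_c(r)\ge0$.

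The second is the Bernoulli shift on $\{0,1\}^G$, acting by $(g\omega)_h=\omega_{hg}$.
The cylinder $C=\{\omega:\omega_e=1,\ \omega|_F=0\}$ is disjoint from $r^{-1}C$ for each $r\in F$.

The third is the Gaussian system with covariance $\varphi_w+(1-\varphi_w(e))1_{\{e\}}$.
It is weakly mixing, because neither $\pi|_{\mathcal H_c^\perp}$ nor the regular representation has a nonzero finite-dimensional subrepresentation.
Let $\zeta$ be its generating standard normal variable, and let $\zeta_r$ be the translate of $\zeta$ by $r$.

The product $Y$ is ergodic.
Put $B_t=U\times C\times\{\zeta>t\}$ for $t>0$.
Then $\nu(B_t)$ is continuous in $t$ and equals $\exp(-(\frac12+o(1))t^2)$ as $t\to\infty$.
If $r\in R$ and $B_t\cap S_r^{-1}B_t\ne\emptyset$, then $r\notin F$ and $\varphi_c(r)\ge0$, so $\varphi_w(r)\le-b$.
In that case $\zeta+\zeta_r$ has variance at most $2(1-b)$, and
\[
\nu(B_t\cap S_r^{-1}B_t)\le\mathbb P(\zeta+\zeta_r>2t)\le\exp\big(-t^2/(1-b)\big).\qedhere
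\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $s\ge2$.
Suppose there are sequences $\alpha_n\to0$ in $(0,1)$ and $s_n\to s$ such that
\[
\sup_{r\in R}\nu(B\cap S_r^{-1}B)\ge\alpha_n^{s_n}
\]
for every set $B$ of measure $\alpha_n$ in an ergodic m.p.s.
This holds, in particular, if $R$ is a set of ergodic $s$-nice recurrence.
Then $R$ is infinite, and the following hold.
\begin{enumerate}[label=\alph*)]
\item Every positive-definite $\varphi\colon G\to\R$ satisfies $\limsup_{r\in R}\varphi(r)\ge-\beta\varphi(e)$.
\item If $\pi$ is a unitary representation of $G$ and $P$ is the orthogonal projection onto its invariant vectors, then every vector $f$ satisfies
\[
\limsup_{r\in R}\operatorname{Re}\langle\pi(r)f,f\rangle\ge\|Pf\|^2-\beta\|f-Pf\|^2.
\]
\item In every m.p.s., every measurable $A$ satisfies $\limsup_{r\in R}\mu(A\cap T_r^{-1}A)\ge h_s(\mu(A))$.
\end{enumerate}
\end{theorem}

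\begin{proof}
If $R$ is finite or a) fails, then Proposition \ref{prop:witness} applies with some $b\in(\beta,1)$.
Taking $\alpha=\alpha_n$ gives $s\ge2/(1-b)>s$, a contradiction.
For b), apply a) to $\varphi(g)=\operatorname{Re}\langle\pi(g)(f-Pf),f-Pf\rangle$.

For c), apply b) to $f=1_A$, and put $\alpha=\mu(A)$.
Since $\|Pf\|^2\ge\alpha^2$, the right side in b) is
$(1+\beta)\|Pf\|^2-\beta\alpha\ge\alpha^2-\beta\alpha(1-\alpha)$.
The lower bounds $0$ and $2\alpha-1$ hold for every $r$.
\end{proof}

\begin{remark}\label{rem:threshold}
We have $h_s(\alpha)>0$ exactly when $\alpha>\beta/(1+\beta)=(s-2)/(2s-2)$.
So ergodic $s$-nice recurrence gives strong recurrence for all sets of measure above this threshold.
Part b) also shows that the bound on atoms in \cite[Theorem 1.3]{Fa} needs only ergodic $s$-nice recurrence.
\end{remark}

\section{Optimality of the bound}\label{sec:optimal}

\subsection{Preliminaries}

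Let $\Omega=\{0,1\}^{\N}$ carry the uniform product measure, and let $I_n=\{0,1\}^n$.
For $i\in I_n$, the cylinder $[i]$ consists of those $\omega\in\Omega$ whose initial segment $\omega|n$ is $i$.

Let $\Gamma$ be a finite group and $I$ a finite set, and give $\Gamma^I$ the uniform measure.
Let $E_i$ be the operator that averages over the $i$th coordinate.
For $F\colon\Gamma^I\to\R$ and $V\subseteq I$, put $F_V=\prod_{i\in V}(1-E_i)\prod_{i\notin V}E_iF$.
These functions are orthogonal and sum to $F$.
The \emph{low-degree influences} of $F$ are
\[
\Inf_i^{\le k}(F)=\sum_{V\ni i,\ |V|\le k}\|F_V\|_2^2.
\]

We will use Borell's reverse hypercontractive inequality \cite{Bo} (see also \cite{MORSS}).
Let $(u_i,u_i')_{i\in I}$ be independent pairs of unbiased bits, or of jointly Gaussian standard normal variables, each pair having correlation $\rho\in(-1,1)$.
Then every $F\ge0$ satisfies
\begin{equation}\label{eq:borell}
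\E F(u)F(u')\ge(\E F^p)^{2/p},\qquad p=1-|\rho|.
\end{equation}

\begin{lemma}[Dinur--Mossel--Regev]\label{lem:DMR}
Let $m$ be a symmetric probability measure on $\Gamma$ such that convolution with $m$ has norm at most $\beta$ on the mean-zero functions in $L^2(\Gamma)$.
For every $\delta>0$ there are $k\in\N$ and $\tau>0$ with the following property.
Let $Z\subseteq I$ be finite sets, and let $F\colon\Gamma^I\to[0,1]$ satisfy $\Inf_i^{\le k}(F)\le\tau$ for all $i\notin Z$.
Then
\[
\E F(u)F(\gamma u)\ge(\E F)^s-\delta.
\]
Here all coordinates of $u$ and $\gamma$ are independent, $\gamma_i$ has law $m$ for $i\notin Z$, and the remaining coordinates are uniform.
\end{lemma}

\begin{proof}
Averaging $F$ over the coordinates in $Z$ changes neither side and does not increase influences, so assume that $Z=\emptyset$.
Let $\rho\le\beta$ be the norm in the hypothesis.
For suitable $k$ and $\tau$, \cite[Theorem 3.1]{DMR} states that
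\[
\E F(u)F(\gamma u)\ge\mathbb P(\zeta<t,\ \zeta'<t)-\delta,
\]
where $\zeta,\zeta'$ are jointly Gaussian standard normal variables with correlation $-\rho$, and $\mathbb P(\zeta<t)=\E F$.
By \eqref{eq:borell}, the probability on the right is at least $(\E F)^{2/(1-\rho)}\ge(\E F)^s$.
\end{proof}

\subsection{Examples in locally finite groups}

\begin{theorem}\label{thm:optimal}
Let $s\ge2$, $0<\alpha<1$ and $\varepsilon>0$.
There are a countably infinite locally finite group $G$, a set $R\subseteq G$ of ergodic $s$-nice recurrence, and a set $A$ of measure $\alpha$ in an m.p.s.\ such that
\[
\mu(A\cap T_r^{-1}A)\le h_s(\alpha)+\varepsilon\qquad\text{for all }r\in R.
\]
\end{theorem}

\begin{proof}
The identity $h_s(1-\alpha)=1-2\alpha+h_s(\alpha)$ allows us to pass to complements.
Our probability space will be nonatomic, so we can also change the measure of $A$ slightly.
We may therefore assume that $\alpha=j/q<1/2$ with $j,q\in\N$.

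\emph{The construction.}
Let $\Gamma$ be the symmetric group on $\{1,\dots,q\}$, let $A_0=\{1,\dots,j\}$, and put $\psi(\gamma)=|A_0\cap\gamma^{-1}A_0|/q$.
Let $m_0$ be the uniform measure on $\{\psi=0\}$.
It is symmetric and invariant on both sides under the stabilizer of $A_0$.
Convolution with $m_0$ is thus the projection onto functions of $u^{-1}A_0$, followed by one step of the random walk on the Kneser graph of $j$-subsets.
The nontrivial eigenvalues of this walk are $(-1)^l\binom{q-j-l}{j-l}/\binom{q-j}{j}$ for $1\le l\le j$ \cite{Lo}, and they have modulus at most $\alpha/(1-\alpha)$.

Put $t=\min\{1,\beta(1-\alpha)/\alpha\}$ and $m=tm_0+(1-t)m_\Gamma$, where $m_\Gamma$ is uniform on $\Gamma$.
Then $m$ satisfies the hypothesis of Lemma \ref{lem:DMR}, and
\[
\int\psi\,dm=(1-t)\alpha^2=h_s(\alpha).
\]
Let $G$ be the group of continuous maps $\Omega\to\Gamma$.
It is the increasing union of the groups $G_n=\Gamma^{I_n}$.
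It acts on $X=\Omega\times\{1,\dots,q\}$ by $T_g(\omega,a)=(\omega,g(\omega)a)$.
For $A=\Omega\times A_0$ we have $\mu(A\cap T_g^{-1}A)=\int\psi(g(\omega))\,d\omega$.
Let $R$ consist of those $g\ne e$ for which this integral is at most $h_s(\alpha)+\varepsilon$.

It remains to prove ergodic $s$-nice recurrence.
Let $(Y,\nu,(S_g))$ be ergodic, let $f=1_B$, fix $\delta>0$, and take $k,\tau$ from Lemma \ref{lem:DMR}.
Define $F_{n,y}\colon G_n\to\{0,1\}$ by $F_{n,y}(u)=f(S_uy)$.

\emph{Influences are asymptotically deterministic.}
For $i\in I_n$, let $\Gamma_i$ be the $i$th factor of $G_n$, and let $P_i$ be the projection of $L^2(Y)$ onto the $\Gamma_i$-invariant functions.
If the word $i$ is no longer than $i'$, then $\Gamma_i$ normalizes $\Gamma_{i'}$.
Hence all the $P_i$ commute.
Since $\Gamma_i\subseteq\Gamma_{i0}\Gamma_{i1}$, we have $1-P_i\le(1-P_{i0})+(1-P_{i1})$.
For each cylinder $C$, the operators
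\[
N_{n,C}=\sum_{i\in I_n,\ [i]\subseteq C}(1-P_i)
\]
therefore increase with $n$.
By the spectral theorem they are simultaneously represented by functions with values in $\{0,1,2,\dots\}$.
At each point, either $N_{n,\Omega}$ eventually exceeds $k$, or $N_{n,C}$ is eventually constant.
Dominated convergence shows that
\[
f_{n,C}:=N_{n,C}^{1/2}\,1_{[0,k]}(N_{n,\Omega})f
\]
converges in $L^2$ to a function $f_C$.
Moreover $\sum_C\|f_C\|_2^2\le k$ when $C$ ranges over the cylinders of a fixed length.

For $i\in I_n$, restriction to a $G_n$-orbit carries $P_i$ to $E_i$.
Consequently,
\begin{equation}\label{eq:concentration}
\sum_{i\in I_n,\ [i]\subseteq C}\Inf_i^{\le k}(F_{n,y})=\E_{u\in G_n}|f_{n,C}(S_uy)|^2\longrightarrow\|f_C\|_2^2\quad\text{in }L^1(\nu).
\end{equation}
The convergence holds because $|f_{n,C}|^2\to|f_C|^2$ in $L^1$ and the action is ergodic.

\emph{Recurrence.}
Choose $l$ with $2k/(\tau2^l)<\varepsilon/2$.
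Let $W$ be the union of the cylinders $C$ of length $l$ with $\|f_C\|_2^2\ge\tau/2$.
Then $W$ has measure less than $\varepsilon/2$.
For $n\ge l$ put $Z_n=\{i\in I_n:[i]\subseteq W\}$.
By \eqref{eq:concentration}, the pair $F_{n,y},Z_n$ satisfies the hypothesis of Lemma \ref{lem:DMR} for all $y$ outside a set of measure $o(1)$.
With $\gamma\in G_n$ distributed as in that lemma, Jensen's inequality gives
\[
\E_\gamma\,\nu(B\cap S_\gamma^{-1}B)=\int\E F_{n,y}(u)F_{n,y}(\gamma u)\,d\nu(y)\ge\nu(B)^s-\delta-o(1).
\]
The variable $2^{-n}\sum_i\psi(\gamma_i)$ has mean at most $h_s(\alpha)+\varepsilon/2$ and variance at most $2^{-n}$.
Also, the probability that $\gamma$ lies in a given finite set tends to $0$, since $m$ is not a point mass.
So for any finite $F\subseteq G$ we have $\gamma\in R\setminus F$ with probability tending to $1$.
Thus $\limsup_{r\in R}\nu(B\cap S_r^{-1}B)\ge\nu(B)^s-\delta$, and $\delta$ was arbitrary.
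\end{proof}

\section{Ergodic recurrence and vdC sets in the integers}\label{sec:integers}

Write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$, let $\|t\|$ be the distance from $t\in\T$ to $0$, and put $|a|=\sum_i|a_i|$ for $a\in\Z^I$.

\subsection{Low influences on tori}

Fix $s\ge2$ and an integer $q\ge2$ with $\beta\le1/(q-1)$.
Then
\[
m(u)=\frac{1+\beta}{q}-\beta1_{\{0\}}(u)
\]
is a symmetric probability measure on $\Z/q\Z$ whose nontrivial Fourier coefficients all equal $-\beta$.
Fix a small $\eta>0$ and an even continuous probability density $\kappa$ on $\T$ supported in $[-\eta,\eta]$.
For finite sets $Z\subseteq I$, define probability densities on $\T$ and $\T^I$ by
\[
w(t)=\sum_{u}m(u)(\kappa*\kappa)(t-u/q),\qquad W_Z(t)=\prod_{i\in I\setminus Z}w(t_i).
\]

\begin{lemma}\label{lem:torus}
For every $\delta>0$ there are $k\in\N$ and $\tau>0$, independent of $I$ and $Z$, with the following property.
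If $F\colon\T^I\to[0,1]$ is measurable and
\[
\sum_{|a|\le k,\ a_i\ne0}|\widehat F(a)|^2\le\tau\qquad\text{for all }i\notin Z,
\]
then $\langle F,W_Z*F\rangle\ge(\int F)^s-3\delta$.
\end{lemma}

\begin{proof}
After averaging over the coordinates in $Z$, we may assume that $Z=\emptyset$.
Let $k_0,\tau_0$ be given by Lemma \ref{lem:DMR} for $m$ and $\delta$.
For any function $H$ on $\T^I$, write $H^t(u)=H(t+u/q)$, where $u\in(\Z/q\Z)^I$.
With $H=\kappa^{\otimes I}*F$ we have
\[
\langle F,W_\emptyset*F\rangle=\int\E H^t(u)H^t(u+\gamma)\,dt.
\]
By Lemma \ref{lem:DMR} and Jensen's inequality, it suffices to show that $\max_i\Inf_i^{\le k_0}(H^t)\le\tau_0$ outside a set of $t$ of measure at most $2\delta$.

Let $H_*$ be the part of the Fourier series of $H$ with $|a|>k$, and let $H_i$ be the part with $|a|\le k$ and $a_i\ne0$.
Since $H-H_*-H_i$ does not depend on $t_i$,
\[
\Inf_i^{\le k_0}(H^t)^{1/2}\le\|H_*^t\|_2+\|H_i^t\|_2.
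\]
We have $\sup_{j\ne0}|\widehat\kappa(j)|<1$, and $\widehat\kappa(j)\to0$ as $|j|\to\infty$.
Hence $\sup_{|a|>k}\prod_i|\widehat\kappa(a_i)|\to0$ as $k\to\infty$, uniformly in $I$.
Fix $k$ so large that this forces $\|H_*\|_2^2\le\delta\tau_0/4$.
Then $\|H_*^t\|_2^2\le\tau_0/4$ outside a set of measure at most $\delta$.

Weissler \cite{We} proved that the multiplier $\ee(jt)\mapsto3^{-|j|/2}\ee(jt)$ is a contraction from $L^2(\T)$ to $L^4(\T)$.
Its tensor powers are then contractions too, so $\|H_i\|_4^4\le9^k\|H_i\|_2^4$.
As $\|H_i\|_2^2\le\tau$ and $\sum_i\|H_i\|_2^2\le k$, we get
\[
\int\sum_i\|H_i^t\|_2^4\,dt\le\sum_i\|H_i\|_4^4\le9^kk\tau.
\]
If $\tau$ is small enough, then $\max_i\|H_i^t\|_2^2\le\tau_0/4$ outside a set of measure at most $\delta$.
\end{proof}

\subsection{The construction}

We place the cube $\Omega$ inside $\T$ as a very thin Cantor set.
Hamming balls and thin Cantor sets have been used to separate recurrence properties by Forrest \cite{For} and Griesmer \cite{Gr}, and Hamming balls were used for finite analogues by Matolcsi and Ruzsa \cite{MR}.
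The Chebyshev polynomial in the proof of b) is the one that Nisan and Szegedy \cite{NS} used to approximate the OR function.

\begin{theorem}\label{thm:Z}
Let $s,q,w$ be as above.
Let $0<\alpha<1$, let $\psi(t)$ be the measure of $[0,\alpha)\cap([0,\alpha)-t)$ in $\T$, and put $\lambda=\int\psi w$.
There is a set $R\subseteq\N$ such that
\begin{enumerate}[label=\alph*)]
\item some set $A$ of measure $\alpha$ in some m.p.s.\ satisfies $\limsup_{r\in R}\mu(A\cap T^{-r}A)\le\lambda$;
\item $R$ is a vdC set;
\item $R$ is a set of ergodic $s$-nice recurrence.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\psi$ is even and $1$-Lipschitz, and $\psi(1/2)=\min\psi\le\lambda$.
Consider the symmetric open sets
\[
U_n=\Big\{t\in\T^{I_n}:\ 2^{-n}\sum_i\psi(t_i)<\lambda+\frac1n\Big\}.
\]
We construct nested closed arcs $\Delta_i$, indexed by binary words, starting with $\Delta_\emptyset=\T$.
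Stage $n\ge1$ consists of five choices, made in the following order.

\begin{enumerate}[label=(\roman*)]
\item Choose $\mathbf x_n=(x_i)_{i\in I_n}$, with each $x_i$ interior to the arc of the parent of $i$, such that $a\cdot\mathbf x_n\ne0$ in $\T$ for all nonzero $a\in\Z^{I_n}$.
The multiples of $\mathbf x_n$ are then equidistributed in $\T^{I_n}$.
Choose $0<d_n<1/n$ so that the points $a\cdot\mathbf x_n$ with $|a|\le n$ are at mutual distance at least $d_n$.

\item Put $D_n=\lfloor2^n/(2n)\rfloor$.
Choose positive integers $g_i$, $i\in I_n$, such that the sums $g(u)=\sum_iu_ig_i$, $u\in\{0,1\}^{I_n}$, differ pairwise by more than $n$, and $(g(u)-g(u'))\mathbf x_n\in U_n$ whenever $u$ and $u'$ agree in at most $D_n$ places.
For this it suffices to take the $g_i$ rapidly increasing, with $g_i\mathbf x_n$ close to the point whose $i$th coordinate is $1/2$ and whose other coordinates are $0$.

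\item Choose a Fej\'er kernel $J_n$ on $\T^{I_n}$ with $\|J_n*W_Z*J_n-W_Z\|_\infty\le1/n$ for all $Z\subseteq I_n$.

\item Choose $L=L_n>\sum_ig_i$ so large that
\begin{equation}\label{eq:L1}
\frac{\#\{a\in\Z^{I_n}:|a|\le n\}}{(Ld_n)^2}\le\frac1n,\qquad
\sup_t\frac1L\sum_lJ_n(t-l\mathbf x_n)\le1+\frac1n,
\end{equation}
and so that the set $R_n=\{r\in\N:n<r<L,\ r\mathbf x_n\in U_n\}$ satisfies, for all $Z\subseteq I_n$,
\begin{equation}\label{eq:L2}
\begin{split}
\frac1{L^2}\sum_{l,l'}W_Z((l-l')\mathbf x_n)&\le1+\frac1n,\\
\frac1{L^2}\sum_{|l-l'|\notin R_n}W_Z((l-l')\mathbf x_n)&\le\int_{U_n^c}W_Z+\frac1n.
\end{split}
\end{equation}
Here and below $0\le l,l'<L$.
This is possible by equidistribution, since $W_Z$ is continuous and $U_n^c$ is closed.

\item Let $\Delta_i$ be the closed arc of radius $\rho_n$ about $x_i$.
Take $\rho_n>0$ so small that each arc lies in its parent, $L_n\rho_n\le1/n$, and $n\rho_n<d_n/2$.
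\end{enumerate}
Put $R=\bigcup_nR_n$.
Let $\xi(\omega)$ be the unique point of $\bigcap_n\Delta_{\omega|n}$.
The map $\xi\colon\Omega\to\T$ is continuous, and $\|\xi(\omega)-x_{\omega|n}\|\le\rho_n$.

\medskip
\emph{Proof of a).}
On $X=\Omega\times\T$ let $T(\omega,t)=(\omega,t+\xi(\omega))$, and let $A=\Omega\times[0,\alpha)$.
For $r\in R_n$,
\[
\mu(A\cap T^{-r}A)=\int\psi(r\xi(\omega))\,d\omega\le2^{-n}\sum_i\psi(rx_i)+L_n\rho_n\le\lambda+\frac2n.
\]
Each $R_n$ is finite, so a) follows.

\medskip
\emph{Proof of b).}
Let $\sigma$ be a probability measure on $\T$ with $\widehat\sigma=0$ on $R$.
Put $N=2^n$, and for $V\subseteq I_n$ let
\[
c_V=\int\Big|\E_{u\in\{0,1\}^{I_n}}(-1)^{\sum_{i\in V}u_i}\,\ee(g(u)\theta)\Big|^2d\sigma(\theta).
\]
These numbers are nonnegative and sum to $1$, and $c_\emptyset\ge\sigma(\{0\})$.
For $E\subseteq I_n$, let $u^E$ be the point that agrees with $u$ exactly on $E$.
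If $|E|\le D_n$, then $|g(u)-g(u^E)|\in R_n$ by (ii), so
\[
\sum_Vc_V(-1)^{|V|}(-1)^{|V\cap E|}=\E_u\int\ee\big((g(u)-g(u^E))\theta\big)\,d\sigma(\theta)=0.
\]
The functions $V\mapsto(-1)^{|V\cap E|}$ with $|E|\le D_n$ span the polynomials of degree at most $D_n$ in the coordinates of $1_V$.
Hence $\sum_Vc_V(-1)^{|V|}p(|V|)=0$ for every polynomial $p$ of degree at most $D_n$.
Let $p(j)$ be the Chebyshev polynomial of degree $D_n$ evaluated at $(N-j)/(N-1)$.
Then $|p(j)|\le1$ for $1\le j\le N$, and $p(0)\ge1+D_n^2/(N-1)$.
Therefore $\sigma(\{0\})\le c_\emptyset\le N/D_n^2$, which tends to $0$.

\medskip
\emph{Proof of c).}
Let $(Y,\nu,S)$ be an ergodic $\Z$-system and let $f=1_B$.
Fix $\delta>0$, and take $k,\tau$ from Lemma \ref{lem:torus}.
For $n\ge k$ let $\Lambda_n=\{a\in\Z^{I_n}:|a|\le k\}$, and define
\[
M_{n,a}h=\frac1L\sum_l\ee(-la\cdot\mathbf x_n)\,h\circ S^l\qquad(a\in\Lambda_n,\ h\in L^2(Y)).
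\]
We claim that there are sets $Z_n\subseteq I_n$ of bounded cardinality such that
\begin{equation}\label{eq:claim}
\nu\Big\{y:\sum_{a\in\Lambda_n,\ a_i\ne0}|M_{n,a}f(y)|^2\le\tau\text{ for all }i\in I_n\setminus Z_n\Big\}\longrightarrow1.
\end{equation}

We first deduce c) from the claim.
By \eqref{eq:L1}, the function
\[
F_y(t)=\frac n{n+1}\cdot\frac1L\sum_lf(S^ly)J_n(t-l\mathbf x_n)
\]
takes values in $[0,1]$.
It satisfies $|\widehat{F_y}(a)|\le|M_{n,a}f(y)|$, and its integral over $t$ and $y$ is $\frac n{n+1}\nu(B)$.
Lemma \ref{lem:torus}, \eqref{eq:claim} and Jensen's inequality give the first line below.
The other two follow from (iii) and \eqref{eq:L2}:
\begin{align*}
\nu(B)^s-3\delta-o(1)&\le\int\langle F_y,W_{Z_n}*F_y\rangle\,d\nu(y)\\
&\le\frac1{L^2}\sum_{l,l'}\nu(B\cap S^{-|l-l'|}B)\,W_{Z_n}((l-l')\mathbf x_n)+\frac1n\\
&\le\Big(1+\frac1n\Big)\max_{r\in R_n}\nu(B\cap S^{-r}B)+\int_{U_n^c}W_{Z_n}+\frac2n.
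\end{align*}
Under the density $W_{Z_n}$, the variable $2^{-n}\sum_i\psi(t_i)$ has mean at most $\lambda+2^{-n}|Z_n|$ and variance at most $2^{-n}$.
So the last integral tends to $0$.
Since $\min R_n>n$ and $\delta$ is arbitrary, c) follows.

To prove the claim, we attach a finite subset of $\Omega$ to each frequency $\theta\in\T$.
At most one $a\in\Lambda_n$ satisfies $\|\theta-a\cdot\mathbf x_n\|<d_n/2$.
Let $V_n(\theta)\subseteq I_n$ be its support, or the empty set if there is no such $a$.
We show that there is a set $V(\theta)\subseteq\Omega$ of at most $k$ points with
\begin{equation}\label{eq:support}
V_n(\theta)=\{\omega|n:\omega\in V(\theta)\}\qquad\text{for all large }n.
\end{equation}
The sums $\sum_jb_j\xi(\omega_j)$ with $b_j\in\Z$ and $\sum_j|b_j|\le k$ form a compact set $K\subseteq\T$.
Each point $a\cdot\mathbf x_n$ with $a\in\Lambda_n$ is within $k\rho_n$ of $K$.
So if $\theta\notin K$, then \eqref{eq:support} holds with $V(\theta)=\emptyset$.
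Otherwise write $\theta=\sum_jb_j\xi(\omega_j)$ as above, with the $\omega_j$ distinct and the $b_j$ nonzero.
For large $n$ the words $\omega_j|n$ are distinct, and $\|\theta-\sum_jb_jx_{\omega_j|n}\|\le k\rho_n<d_n/2$.
Thus \eqref{eq:support} holds with $V(\theta)=\{\omega_j\}_j$.

The counting measure on $V(\theta)$ is the weak limit of $\sum_{i\in V_n(\theta)}\delta_{i00\cdots}$, so it is a Borel function of $\theta$.
Let $\sigma_f$ be the spectral measure of $f$.
Then
\[
\chi(E)=\int|V(\theta)\cap E|\,d\sigma_f(\theta)
\]
is a Borel measure on $\Omega$ of mass at most $k$.
Let $Z$ be the finite set of its atoms of mass at least $\tau/4$, and put $Z_n=\{\omega|n:\omega\in Z\}$.
Every point of $\Omega$ lies in a cylinder $C$ with $\chi(C\setminus Z)<\tau/4$.
By compactness, $\Omega$ has a finite partition into such cylinders.
For a cylinder $C$ of this partition, let $\Lambda_{n,C}$ consist of those $a\in\Lambda_n$ with $a_i\ne0$ for some $i\notin Z_n$ such that $[i]\subseteq C$.
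It suffices to show that
\begin{equation}\label{eq:oneC}
\nu\Big\{\sum_{a\in\Lambda_{n,C}}|M_{n,a}f|^2\le\tau\Big\}\longrightarrow1.
\end{equation}

Since $Ld_n\ge1$, the large sieve inequality \cite{MV} gives, for all complex numbers $c_l$,
\begin{equation}\label{eq:sieve}
\sum_{a\in\Lambda_n}\Big|\frac1L\sum_lc_l\,\ee(-la\cdot\mathbf x_n)\Big|^2\le\frac{L+d_n^{-1}}{L^2}\sum_l|c_l|^2\le\frac2L\sum_l|c_l|^2.
\end{equation}
Let $\Theta=\{\theta:V(\theta)\cap(C\setminus Z)\ne\emptyset\}$.
Write $f=f'+f''$, where $f'$ is the spectral projection of $f$ to $\Theta$.
Then $\|f'\|_2^2=\sigma_f(\Theta)\le\chi(C\setminus Z)<\tau/4$, and
\[
\int\sum_{a\in\Lambda_{n,C}}|M_{n,a}f''|^2\,d\nu=\int_{\T\setminus\Theta}\ \sum_{a\in\Lambda_{n,C}}\Big|\frac1L\sum_l\ee\big(l(\theta-a\cdot\mathbf x_n)\big)\Big|^2d\sigma_f(\theta).
\]
The integrand on the right is at most $2$ by \eqref{eq:sieve}.
For fixed $\theta\notin\Theta$ and large $n$, \eqref{eq:support} shows that $\|\theta-a\cdot\mathbf x_n\|\ge d_n/2$ for every $a\in\Lambda_{n,C}$.
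Each term is then at most $(Ld_n)^{-2}$, so the integrand is at most $1/n$ by \eqref{eq:L1}.
Hence the integral tends to $0$.
Applying \eqref{eq:sieve} to $f'$, we obtain
\[
\sum_{a\in\Lambda_{n,C}}|M_{n,a}f|^2\le\frac4L\sum_l|f'|^2\circ S^l+2\sum_{a\in\Lambda_{n,C}}|M_{n,a}f''|^2.
\]
Because $S$ is ergodic, the right side converges in $L^1$ to the constant $4\|f'\|_2^2<\tau$.
This proves \eqref{eq:oneC}, and with it the claim.
\end{proof}

\begin{corollary}\label{cor:Z}
Each of the following statements holds for some vdC set $R\subseteq\N$ of ergodic $s$-nice recurrence.
\begin{enumerate}[label=\alph*)]
\item Given $\varepsilon>0$, a fraction $\alpha=j/q\in(0,1)$, and $s\ge2$ with $1-2/s\le1/(q-1)$, there is a set $A$ of measure $\alpha$ in an m.p.s.\ with $\limsup_{r\in R}\mu(A\cap T^{-r}A)\le h_s(\alpha)+\varepsilon$.
\item Given $q\ge3$, $s=2+2/(q-2)$, and $0<\alpha<1/q=(s-2)/(2s-2)$, there is a set $A$ of measure $\alpha$ in an m.p.s.\ with $\lim_{r\in R}\mu(A\cap T^{-r}A)=0$.
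\item Given any $s>2$, the set $R$ is not a set of strong recurrence.
\end{enumerate}
\end{corollary}

\begin{proof}
In a), the average of $\psi(u/q)$ over $u\in\Z/q\Z$ is $\alpha^2$.
Hence $\lambda\le(1+\beta)\alpha^2-\beta\alpha+2\eta\le h_s(\alpha)+2\eta$, and we take $2\eta\le\varepsilon$.
In b) we have $m(0)=0$, so $w$ is supported in $\{\|t\|\ge1/q-2\eta\}$.
If $2\eta<1/q-\alpha$, then $\psi$ vanishes there and $\lambda=0$.
For c), apply b) with $q$ so large that $2+2/(q-2)\le s$.
\end{proof}

\begin{remark}
Taking $q=2$ in a) shows that the constant $\beta$ in Theorem \ref{thm:main} is optimal in $\Z$ for every $s$.
We do not determine the best bound in $\Z$ for every pair $(s,\alpha)$.
It is not always $h_s(\alpha)$, because Theorem \ref{thm:optimal} becomes false if $G$ is required to be abelian.

To see this, let $s>4$ and $\alpha=\beta/(1+\beta)<1/2$, so that $h_s(\alpha)=0$.
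Suppose that $G$ is abelian and that $R$ and $A$ are as in Theorem \ref{thm:optimal}, with $\varepsilon\le1$.
Apply Theorem \ref{thm:main}a) and the minimax theorem on the compact convex set of normalized real positive-definite functions.
This gives a finite convex combination $M$ of the operators $(T_r+T_r^{-1})/2$, $r\in R$, with $M+\beta+\varepsilon\ge0$.
For $f=1_A-\alpha$ we have $\langle(M+\beta+\varepsilon)f,f\rangle\le2\varepsilon$, and so $\|M1_A-\beta1_{A^c}\|_2=O(\sqrt\varepsilon)$.
For $r\in R$, commutativity gives
\[
M1_A+T_rM1_A=M(1_A+T_r1_A)\le1+M(1_A\cdot T_r1_A),
\]
and the last term has $L^2$ norm at most $\sqrt\varepsilon$.
Restricting to the set where $1_A=T_r1_A=0$ yields $(2\beta-1)\sqrt{1-2\alpha}=O(\sqrt\varepsilon)$.
As $\beta>1/2$, this fails for small $\varepsilon$.
\end{remark}

\section{Partition regularity}\label{sec:partition}

\subsection{The optimal loss for nice recurrence}

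In this subsection $c$ and $C$ denote positive absolute constants.
As in \cite{Ch,FR}, we combine positive-definite functions using a polynomial with nonnegative coefficients.
We build it from Newman's approximation to the sign function \cite{Ne}, following the way Beigel, Reingold and Spielman \cite{BRS} combine threshold conditions.
Sherstov \cite{Sh} proved that their method is essentially optimal for the degree.
Here the relevant quantity is the sum of the coefficients, for which we give a direct argument in Lemma \ref{lem:lower}.

\begin{lemma}\label{lem:poly}
Let $k\ge2$ and $0<\varepsilon\le1/2$.
There is a polynomial $p$ in $k$ variables, with nonnegative coefficients summing to $1$, such that
\[
p(x)\le-\exp\big(-Ck\log k\,\log^2(1/\varepsilon)\big)\qquad\text{whenever }x\in[-1,1]^k\text{ and }\min_jx_j\le-\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2(1/\varepsilon)\rceil$, and let $m$ be the least integer with $9^m\ge2(k+1)$.
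Put
\[
N(x)=\prod_{l=1}^J(x+2^{-l})^{2m},\quad\eta=\frac{N(0)}{2k},\quad A(x)=N(x)+\eta,\quad B(x)=N(x)-N(-x).
\]
Both $A$ and $B$ have nonnegative coefficients, and $A\ge\eta$ and $B\le A$ on $\R$.
Each $x\in[\varepsilon,1]$ lies in $[2^{-l},2^{1-l}]$ for some $1\le l\le J$, so $N(-x)\le9^{-m}N(x)$.
As also $N(x)\ge N(0)$, we get $N(x)\ge(k+1)N(-x)+k\eta$.
This says that $B\le-kA$ on $[-1,-\varepsilon]$.
At the points in the statement, the polynomial
\[
p_0(x)=\sum_{j=1}^kB(x_j)\prod_{l\ne j}A(x_l)=\Big(\prod_lA(x_l)\Big)\sum_j\frac{B(x_j)}{A(x_j)}
\]
is therefore at most $-\eta^k$.
Finally, $\eta=2^{-mJ(J+1)}/(2k)$ and $0<p_0(1,\dots,1)\le k(2\exp(2m))^k$.
So $p=p_0/p_0(1,\dots,1)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $k\ge2$ and $\ell\ge1/10$.
Let $D$ be the set of $x\in\R^k$ that have at least one negative coordinate and satisfy $\log|x_j|\in[-2\ell,-\ell]$ for all $j$.
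Let $p$ be a power series with nonnegative coefficients of sum at most $1$.
If $p<0$ on $D$, then $\min_D|p|\le\exp(-c\ell^2k\log k)$.
\end{lemma}

\begin{proof}
Let $Q=[-2\ell,-\ell]^k$.
The function $u(z)=\log p(\exp z_1,\dots,\exp z_k)$ is convex and nondecreasing in each variable on $(-\infty,0]^k$, and $u(0)\le0$.
For $z\in Q$ put
\[
b_j(z)=\frac{|p(\exp z_1,\dots,-\exp z_j,\dots,\exp z_k)|}{p(\exp z_1,\dots,\exp z_k)}\in(0,1].
\]
The $2^k$ numbers $p(\pm\exp z_1,\dots,\pm\exp z_k)$ have nonnegative sum, and all but one of them are negative.
Hence
\begin{equation}\label{eq:sumb}
b_1+\dots+b_k\le1\qquad\text{on }Q.
\end{equation}

Fix $j$, and fix all coordinates other than $z_j$ in $[-2\ell,-\ell]$.
Write $U(t)$ and $b(t)$ for $u$ and $b_j$ as functions of $z_j=t$, and write $\langle\cdot\rangle$ for averages over $[-2\ell,-\ell]$.
The function $v(\zeta)=\log|p(\dots,\exp\zeta,\dots)|$ is subharmonic for $\operatorname{Re}\zeta<0$.
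It satisfies $v(\zeta)\le U(\operatorname{Re}\zeta)$, with equality for real $\zeta$, and $v(t\pm\pi\sqrt{-1})=U(t)+\log b(t)$.

Put $h=1/200$.
Choose a boundary point of the rectangle $[-h,h]\times[-\pi,\pi]$ according to harmonic measure at its center.
Let $X$ be the real part of this point, and let $H$ be the event that it lies on a horizontal side.
Then $X$ is symmetric, and $\vartheta=\mathbb P(H)$ is a positive absolute constant.
Put $t_1=-1.1\ell$ and $J=[-2\ell+h,t_1-h]$, so that $|J|\ge0.8\ell$.
For $t\in J$, subharmonicity and then convexity give
\[
-\E\big[1_H\log b(t+X)\big]\le\E U(t+X)-U(t)\le\frac h2\big(U'(t+h)-U'(t-h)\big).
\]
Integrate over $J$.
Since $U'$ is nonnegative and nondecreasing, the right side contributes at most $h^2U'(t_1)\le10h^2\langle U'\rangle$.
By Jensen's inequality, the left side contributes at least $\vartheta|J|\log(1/\bar b)$, where
\[
\bar b=\frac1{\vartheta|J|}\int_J\E\big[1_Hb(t+X)\big]\,dt\le\min\{1,\langle b\rangle/0.8\}.
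\]
Thus $\langle U'\rangle\ge c_1\ell\log(0.8/\langle b\rangle)$ for an absolute constant $c_1>0$.

Now average over the other coordinates and sum over $j$.
By Jensen's inequality and \eqref{eq:sumb}, the average of $\sum_j\partial_ju$ over $Q$ is at least $c_1\ell k\log(0.8k)\ge\frac12c_1\ell k\log k$.
Choose $z\in Q$ where $\sum_j\partial_ju$ is at least this large.
By convexity,
\[
0\ge u(0)\ge u(z)+\ell\sum_j\partial_ju(z)\ge u(z)+\tfrac12c_1\ell^2k\log k.
\]
Since $|p(-\exp z_1,\dots,-\exp z_k)|\le\exp u(z)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:partition}
Let $k\ge2$ and $0<\varepsilon\le1/2$.
\begin{enumerate}[label=\alph*)]
\item If $R_1,\dots,R_k\subseteq G\setminus\{e\}$ each have defect at least $\varepsilon$, then
\[
\df(R_1\cup\dots\cup R_k)\ge\exp\big(-Ck\log k\,\log^2(1/\varepsilon)\big).
\]
\item There are sets $R_1,\dots,R_k\subseteq\N$, each of defect at least $\varepsilon$, with
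\[
\df(R_1\cup\dots\cup R_k)\le\exp\big(-ck\log k\,\log^2(1/\varepsilon)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a), let $\varphi_j$ witness $\df(R_j)\ge\varepsilon$, and let $p$ be as in Lemma \ref{lem:poly}.
Sums and products of positive-definite functions are positive definite, so $p(\varphi_1,\dots,\varphi_k)$ is the required witness for the union.

For b), let $N$ be large.
Choose $\theta=(\theta_{jl})\in\T^{k\times N}$ with $a\cdot\theta\ne0$ for every nonzero integer array $a$.
Put
\[
R_j=\Big\{r\in\N:\frac1N\sum_{l=1}^N\cos(2\pi r\theta_{jl})<-\varepsilon\Big\}.
\]
The average of cosines is positive definite, so $\df(R_j)\ge\varepsilon$.
Let $\delta$ be the defect of the union, and let $\varphi=\widehat\sigma$ be a witness, where $\sigma$ is a symmetric probability measure on $\T$.

For $|y|<1$, the Poisson kernel $P_y(t)=\sum_{n\in\Z}y^{|n|}\ee(nt)$ is a probability density under which $\cos2\pi t$ has mean $y$.
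For $x\in(-1,1)^k$ put $\Pi_x(t)=\prod_{j,l}P_{x_j}(t_{jl})$.
Expanding this absolutely convergent Fourier series gives
\[
p(x):=\lim_{L\to\infty}\frac1L\sum_{r=1}^L\varphi(r)\Pi_x(r\theta)=\sum_{a}\sigma(\{a\cdot\theta\})\prod_{j,l}x_j^{|a_{jl}|}.
\]
The points $a\cdot\theta$ are distinct, so $p$ has nonnegative coefficients of sum at most $1$.

Suppose that $x_j\le-\sqrt\varepsilon$ for some $j$.
By Chebyshev's inequality, $\Pi_x$ gives mass at most $\gamma=N^{-1}(\sqrt\varepsilon-\varepsilon)^{-2}$ to the closed set where $N^{-1}\sum_l\cos2\pi t_{jl}\ge-\varepsilon$.
On $\N$ we have $\varphi\le-\delta+2\cdot1_{\N\setminus R_j}$.
Equidistribution of the multiples of $\theta$ now gives $p(x)\le-\delta+2\gamma$.
If $\delta>2\gamma$, then Lemma \ref{lem:lower} applies with $\ell=\frac14\log(1/\varepsilon)$.
In either case,
\[
\delta\le2\gamma+\exp(-c\ell^2k\log k).
\]
Taking $N$ large and decreasing $c$ proves b).
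\end{proof}

\subsection{Exponents greater than two}

The last example transfers \eqref{eq:borell} from the cube to an arbitrary system by averaging over orbits, as in \cite{For,Fa}.

\begin{theorem}\label{thm:notPR}
For every $s>2$ there is a set $R_0\cup R_1\subseteq\N$ of $s$-nice recurrence such that neither $R_0$ nor $R_1$ is a set of ergodic $t$-nice recurrence for any $2\le t<2s-2$.
\end{theorem}

\begin{proof}
Put $p=1/(s-1)$ and $b=1-p$.
List the nonempty binary words in order of length.
Assign to them increasing powers of two $g_i$, so that the power following $g_i$ is at least $4^ng_i$ when $i\in I_n$.
Let $\xi(\omega)=\sum_{n\ge1}1/(2g_{\omega|n})$.
For $i\in I_n$, the number $g_i\xi(\omega)$ is within $4^{-n}$ of $\frac121_{[i]}(\omega)$ modulo $1$.

For $j\in\{0,1\}$, the function $\varphi_j(r)=2\int_{[j]}\cos(2\pi r\xi(\omega))\,d\omega$ is positive definite, and $\varphi_j(0)=1$.
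Let $I_{n,j}$ be the set of words in $I_n$ that begin with $j$.
For $u,u'\in\{0,1\}^{I_n}$ and $g(u)=\sum_iu_ig_i$, we have
\begin{equation}\label{eq:halves}
\varphi_j(g(u)-g(u'))=2^{1-n}\sum_{i\in I_{n,j}}(-1)^{u_i+u_i'}+O(2^{-n}).
\end{equation}
Let $R_j$ be the union over $n$ of the sets of positive differences $r=g(u)-g(u')$ with $\varphi_j(r)\le-b+1/n$.
Each $n$ contributes a finite set.
By Theorem \ref{thm:main}a), ergodic $t$-nice recurrence of $R_j$ therefore requires $1-2/t\ge b$, that is, $t\ge2s-2$.

Choose $j\in\{0,1\}$ and $u\in\{0,1\}^{I_n}$ uniformly.
Obtain $u'$ by flipping the coordinates of $u$ independently, with probability $(1+b)/2$ on $I_{n,j}$ and $1/2$ elsewhere.
By \eqref{eq:halves} and Chebyshev's inequality, $|g(u)-g(u')|\in R_j$ with probability tending to $1$.
When this happens, the difference is at least $\min_{i\in I_n}g_i$, which tends to infinity.

Let $F$ be an indicator function on $\{0,1\}^{I_n}$ with mean $a>0$, and let $F_j$ be its conditional expectation given the coordinates in $I_{n,j}$.
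Write $\E'$ for expectation with respect to the density $F/a$.
Since $F_0$ and $F_1$ are independent, $\E'[F_0F_1]\le a^{-1}\E[F_0F_1]=a$.
Two applications of Jensen's inequality give
\[
\E F_0^p\cdot\E F_1^p=a^2\,\E'F_0^{p-1}\cdot\E'F_1^{p-1}\ge a^2\exp\big((p-1)\E'\log(F_0F_1)\big)\ge a^{1+p}.
\]
By \eqref{eq:borell} and the inequality of arithmetic and geometric means,
\[
\E F(u)F(u')\ge\tfrac12(\E F_0^p)^{2/p}+\tfrac12(\E F_1^p)^{2/p}\ge a^{(1+p)/p}=a^s.
\]
Given any m.p.s.\ and any measurable $A$, apply this to $F(u)=1_A(T^{g(u)}x)$ and integrate over $x$.
Jensen's inequality yields $\E\,\mu(A\cap T^{-|g(u)-g(u')|}A)\ge\mu(A)^s$.
Letting $n\to\infty$ shows that $R_0\cup R_1$ is a set of $s$-nice recurrence.
\end{proof}

\begin{thebibliography}{MORSS06}
\small

\bibitem[Ber86]{Ber} V. Bergelson, A density statement generalizing Schur's theorem, \emph{J. Combin. Theory Ser. A} 43 (1986).

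\bibitem[BL08]{BL} V. Bergelson and E. Lesigne, Van der Corput sets in $\Z^d$, \emph{Colloq. Math.} 110 (2008).

\bibitem[Bor82]{Bo} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982).

\bibitem[BRS95]{BRS} R. Beigel, N. Reingold and D. Spielman, PP is closed under intersection, \emph{J. Comput. System Sci.} 50 (1995).

\bibitem[Cha26]{Ch} J. Chapman, Sets of nice recurrence are partition regular, arXiv:2608.20004.

\bibitem[DMR09]{DMR} I. Dinur, E. Mossel and O. Regev, Conditional hardness for approximate coloring, \emph{SIAM J. Comput.} 39 (2009); arXiv:cs/0504062.

\bibitem[Far26]{Fa} S. Farhangi, Sharp $s$-nice recurrence without the van der Corput property, arXiv:2611.28496.

\bibitem[For90]{For} A. H. Forrest, \emph{Recurrence in dynamical systems: a combinatorial approach}, Ph.D. thesis, Ohio State University, 1990.

\bibitem[FR26]{FR} S. Farhangi and S. Rodr\'iguez Mart\'in, Solutions to 6 problems in recurrence and Van der Corput sets, arXiv:2609.07506.

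\bibitem[FS68]{FoS} C. Foia\c s and \c S. Str\u atil\u a, Ensembles de Kronecker dans la th\'eorie ergodique, \emph{C. R. Acad. Sci. Paris} 267 (1968).

\bibitem[FS24]{FS} A. Fish and S. Skinner, An inverse of Furstenberg's correspondence principle and applications to nice recurrence, arXiv:2407.19444.

\bibitem[FTD24]{FTD} S. Farhangi and R. Tucker-Drob, Asymptotic dynamics on amenable groups and van der Corput sets, arXiv:2409.00806.

\bibitem[Gla03]{Gl} E. Glasner, \emph{Ergodic theory via joinings}, American Mathematical Society, 2003.

\bibitem[Gri19]{Gr} J. T. Griesmer, Recurrence, rigidity, and popular differences, \emph{Ergodic Theory Dynam. Systems} 39 (2019).

\bibitem[Lov79]{Lo} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979).

\bibitem[MOO10]{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010).

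\bibitem[MORSS06]{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif and B. Sudakov, Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality, \emph{Israel J. Math.} 154 (2006).

\bibitem[Mou22]{Mo} A. Mountakis, Distinguishing sets of strong recurrence from van der Corput sets, arXiv:2203.13804.

\bibitem[MR12]{MR} M. Matolcsi and I. Z. Ruzsa, Difference sets and positive exponential sums I. General properties, arXiv:1207.1781.

\bibitem[MV73]{MV} H. L. Montgomery and R. C. Vaughan, The large sieve, \emph{Mathematika} 20 (1973).

\bibitem[New64]{Ne} D. J. Newman, Rational approximation to $|x|$, \emph{Michigan Math. J.} 11 (1964).

\bibitem[NS94]{NS} N. Nisan and M. Szegedy, On the degree of Boolean functions as real polynomials, \emph{Comput. Complexity} 4 (1994).

\bibitem[She13]{Sh} A. A. Sherstov, The intersection of two halfspaces has high threshold degree, \emph{SIAM J. Comput.} 42 (2013).

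\bibitem[Wei80]{We} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, \emph{J. Funct. Anal.} 37 (1980).

\end{thebibliography}
\end{document}
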